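\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Tr}{{\mathcal T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\inn}{{\mathrm{in}}}
\newcommand{\out}{{\mathrm{out}}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded solutions of the non-cutoff Boltzmann equation]
{A cutoff argument for bounded solutions of the non-cutoff Boltzmann equation with soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cao: for the non-cutoff Boltzmann equation on the torus with soft potentials or Maxwellian molecules, a perturbation of equilibrium that is small in a polynomially weighted $L^\infty$ space generates a global solution, which decays in $L^2$ and in $L^\infty$. The pointwise estimates are carried out on the cutoff equation, where a large collision frequency takes the place of fractional Sobolev regularity. The decay follows from a compactness argument in the velocity variable. Apart from textbook facts, the only result we quote is the classical $L^2$ averaging lemma.
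\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0,
\end{equation}
for a density $F(t,x,v)\ge0$, with $x\in\T^3=\R^3/\Z^3$ and $v\in\R^3$. Collisions are described by
\[
Q(G,F)(v)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)(G'_*F'-G_*F)\,d\sigma dv_*,
\]
with the following conventions.
\begin{enumerate}
\item Stars and primes indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
\item The angle between $v-v_*$ and $\sigma$ is called $\theta$.
\item The kernel satisfies four {\bf assumptions}.
\begin{itemize}
\item[$\mathbf{(A1).}$] $B=|v-v_*|^\gamma b(\cos\theta)$ with $b\ge0$.
\item[$\mathbf{(A2).}$] $C_b^{-1}\theta^{-1-2s}\le b(\cos\theta)\sin\theta\le C_b\theta^{-1-2s}$ for $0<\theta\le\pi/2$.
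\item[$\mathbf{(A3).}$] $-3<\gamma\le0$ and $0<s<1$.
\item[$\mathbf{(A4).}$] $b(\cos\theta)=0$ for $\theta>\pi/2$, as one may arrange by symmetrization.
\end{itemize}
\end{enumerate}

\subsection{Basic facts and the equation for the perturbation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+f$.

\smallskip\noindent$\bullet$ {\bf Conservation and entropy.}
We write $Pf=0$ if $\iint f\,(1,v,|v|^2)\,dvdx=0$. Formally, \eqref{BE} preserves this condition and decreases
\[
H(f):=\iint\Big(F\log\frac F\mu-F+\mu\Big)dvdx\ \ge\iint(\sqrt F-\sqrt\mu)^2\,dvdx .
\]

\noindent$\bullet$ {\bf Perturbation equation.}
With $\Tr:=\partial_t+v\cdot\nabla_x$ and $L:=Q(\mu,\cdot)+Q(\cdot,\mu)$, equation \eqref{BE} is
\[
\Tr f=Q(F,f)+Q(f,\mu)=Lf+Q(f,f).
\]
A \emph{solution} is a weakly continuous map $t\mapsto f(t)\in L^2_{x,v}$ which takes the initial value $f_0$, is bounded by a multiple of $(1+|v|)^{-14}$, and satisfies this equation in distributions. The operator $Q$ is understood in its usual weak form \eqref{weak}.

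\subsection{Review of earlier work}
Global solutions near $\mu$ without cutoff were first constructed for perturbations with Gaussian tails \cite{GS,AMUXY}. Polynomial tails were treated in \cite{GMM} with cutoff. Without cutoff, and in Sobolev spaces, they were treated in \cite{HTT,AMSY} for hard potentials and in \cite{CHJ} for soft potentials.

For data that are merely bounded there are two methods. Alonso, Morimoto, Sun and Yang \cite{AMSY2} introduced a De Giorgi argument for $\gamma>0$. Cao \cite{Cao} extended it to $-3<\gamma\le0$, $\gamma+2s>-1$, and that is the theorem we reprove. See \cite{Deng} for bounded domains. The proof in \cite{Cao} uses coercivity, trilinear and commutator estimates in weighted Sobolev spaces, an $L^p$ averaging lemma, and the semigroup estimates of \cite{CHJ}. The solution is built with an artificial viscosity, a truncated nonlinearity and, when $s>1/2$, a further approximation of the kernel.

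The second method is due to Silvestre and Snelson \cite{SS} for $\gamma+2s\in[0,2]$, and to Henderson, Snelson and Tarfulea \cite{HST} for $\gamma<0$. It combines a local existence theorem with the conditional regularity theory of Imbert and Silvestre \cite{IS} and the convergence theorem of Desvillettes and Villani \cite{DV}. It produces classical solutions. For soft potentials it requires a pointwise bound with a higher weight, on which the smallness threshold depends.

\subsection{Notations}\

\noindent$\bullet$ We fix $k_0\ge14$ and put $\jb v=(1+|v|^2)^{1/2}$, $\psi=\jb v^{-k_0}$, and
\[
\|u\|_\psi=\|u/\psi\|_{L^\infty},\qquad (u,g)_j=\int u\bar g\jb v^{2j},\qquad \|u\|_j^2=(u,u)_j .
\]
The space with norm $\|\cdot\|_j$ is $L^2_j$. For functions of $(x,v)$, norms and quadratic forms are taken in both variables. We write $B_R=\{|v|<R\}$ and $\nu[G]=G*|\cdot|^\gamma$.

\noindent$\bullet$ Throughout, $a=\sin\frac\theta2$, $c=\cos\frac\theta2$ and $\beta=3+\gamma\in(0,3]$. Thus $a\le2^{-1/2}\le c$.

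\noindent$\bullet$ For $0\le\eta\le1$, the operators $Q_\eta$ and $L_\eta$ have angular kernel $b_\eta=b1_{\theta>\eta}$, and
\[
d\Sigma_\eta=b_\eta|v-v_*|^\gamma d\sigma dv_*dv,\qquad m=m_\eta=\int b_\eta a^2d\sigma .
\]
Note that $0<m_1\le m\le m_0<\infty$. For $\eta>0$ we have $Q_\eta=Q^+_\eta-Q^-_\eta$, where $Q_\eta^-(G,u)=\|b_\eta\|_{L^1}\nu[G]u$ and $\|b_\eta\|_{L^1}\sim\eta^{-2s}$.

\noindent$\bullet$ The positive constants $C$, $c_0$ and those implicit in $\lesssim$ may change from line to line. They may depend on the kernel and on the weights. They do not depend on $\eta$ unless we write $\lesssim_\eta$. By $o(1)$ we mean a bounded function of $v$ that tends to $0$ at infinity, uniformly in $\eta$.

\subsection{Main result}
\begin{thm}\label{main}
Assume $\mathbf{(A1)}$--$\mathbf{(A4)}$. For every $k_0\ge14$ there is $k_*>k_0$ with the following property. Given $k>k_*$ and $\delta_1>0$, there is $\epsilon>0$ such that, if
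\[
\mu+f_0\ge0,\qquad Pf_0=0,\qquad \|\jb v^{k_0}f_0\|_{L^\infty_{x,v}}\le\epsilon,\qquad \|\jb v^kf_0\|_{L^2_{x,v}}<\infty,
\]
then \eqref{BE} has a global solution $0\le F=\mu+f\in L^\infty([0,\infty),L^2_xL^2_k)$ with $\|\jb v^{k_0}f(t)\|_{L^\infty_{x,v}}\le\delta_1$ for all $t\ge0$. If $\gamma=0$, then
\[
\|\jb v^kf(t)\|_{L^2_{x,v}}+\|\jb v^{k_0}f(t)\|_{L^\infty_{x,v}}\le Ce^{-\lambda_1t}
\]
for some $C,\lambda_1>0$. If $\gamma<0$, then for some $C,\alpha_1>0$ and all $14\le k_1<k$,
\[
\|\jb v^{k_1}f(t)\|_{L^2_{x,v}}\le C(1+t)^{-\frac{k-k_1}{|\gamma|}},\qquad \|\jb v^{k_0}f(t)\|_{L^\infty_{x,v}}\le C(1+t)^{-\alpha_1}.
\]
\end{thm}

\begin{rmk}
This contains \cite[Theorem 1.1]{Cao}. Two hypotheses made there are not needed: $\gamma+2s>-1$, and the smallness of $\|f_0\|_{k_0}$. The constant $C$ may depend on $\|f_0\|_k$, but $\epsilon$ does not.
\end{rmk}

\noindent$\bullet$ \underline{\it Comment on the constants.}
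Theorem \ref{resolvent} is proved by contradiction, so our constants are not explicit. Like \cite[Theorem 1.1]{Cao}, our statement does not include uniqueness; see \cite{DS} for that question.

\subsection{Ideas of the proof}
We use a single approximation, the angular cutoff, for all $s\in(0,1)$. The cutoff equation is an ordinary differential equation along characteristics. We solve it on a fixed interval $[0,T]$, let $\eta\to0$, and show that $f(T)$ lies in the same set of data as $f(0)$. Then we start again.

At large velocities the bound is preserved because $\psi$ is a barrier. Polynomial barriers go back to \cite{IMS} and are used in \cite{SS,HST}. A version valid with or without cutoff, based like ours on separating small from large velocities, is in \cite{GHS}. At bounded velocities we use the smallness of the entropy, as Guo \cite{Guo} did for the cutoff equation.

The main point is to turn smallness in measure into pointwise smallness. Collisions with $\theta>r$ damp the solution at a rate of order $r^{-2s}$, and their gain term is controlled by a velocity average. The remaining collisions preserve order and mass, so they need not be estimated. By the averaging lemma, this gives a scalar recursion of De Giorgi--Stampacchia type for the measures of level sets, with no regularity in $v$. Two ingredients have precedents. A subsolution is majorized by a solution before averaging in \cite{GIMV}, and the damping effect of the nonlocal operator is exploited in \cite{Sil,OS}.

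For the decay we prove a weighted $L^2$ inequality by Taylor's formula and the Cauchy--Schwarz inequality. The powers of $\cos\frac\theta2$ and $\sin\frac\theta2$ are balanced as in \cite{AMSY,CHJ,Cao}. The inequality has a local error term, which we remove by a Fourier transform in $(t,x)$, as in the proof of the Gearhart--Pr\"uss theorem. By compactness it then suffices to exclude undamped eigenfunctions. For that we use the splitting $L=(L-A)+A$ of \cite{Mou,GMM}, but only the sign of $L$ and no spectral gap.

\subsection{Plan of the paper}
Section \ref{s2} collects elementary tools. Section \ref{s3} contains the barrier and the weighted $L^2$ inequality, and Section \ref{s4} the level set estimate. The local solution is constructed in Section \ref{s5}. Section \ref{s6} deals with $L$, and Section \ref{s7} completes the proof.

\section{Preliminaries}\label{s2}
We parametrize $\sigma$ by $\theta$ and a unit vector $\omega\perp v-v_*$, so that
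\begin{equation}\label{geom}
\begin{gathered}
v'=v+a^2(v_*-v)+ac|v-v_*|\omega,\\
|v'-v|=a|v-v_*|,\qquad |v'-v_*|=c|v-v_*|,\qquad v'-v\perp v'-v_* .
\end{gathered}
\end{equation}
The mean over $\omega$ is written $\fint$. When $\eta=0$, this mean is always taken first. Exchanging pre- and post-collisional velocities preserves $d\Sigma_\eta$ and gives
\begin{equation}\label{weak}
\int Q_\eta(G,u)\varphi\,dv=\int G_*u\,(\varphi'-\varphi)\,d\Sigma_\eta .
\end{equation}
Next come the regular and singular changes of variables (compare \cite{ADVW}).

\begin{lem}\label{change}
Fix $\theta$. For any $\Psi\ge0$,
\begin{align}
\int\!\!\fint|v-v_*|^\gamma\Psi(v,v')\,dv&=c^{-\beta}\int\!\!\fint|y-v_*|^\gamma\Psi\big(y+\tfrac ac|y-v_*|\omega,\,y\big)\,dy,\label{reg}\\
\int\!\!\fint|v-v_*|^\gamma\Psi(v_*,v')\,dv_*&=a^{-\beta}\int\!\!\fint|y-v|^\gamma\Psi\big(y+\tfrac ca|y-v|\omega,\,y\big)\,dy,\label{sing}
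\end{align}
where on the right $\omega\perp y-v_*$ and $\omega\perp y-v$, respectively. Consequently, for $G\ge0$,
\begin{equation}\label{CS}
\iint\!\!\fint|v-v_*|^\gamma\big(c^{\beta/2}G_*|u|\big)|g'|\,dv_*dv,\quad
\iint\!\!\fint|v-v_*|^\gamma\big(a^{\beta/2}G|u_*|\big)|g'|\,dv_*dv
\end{equation}
are both at most $\big(\int|u|^2\nu[G]\big)^{1/2}\big(\int|g|^2\nu[G]\big)^{1/2}$.
\end{lem}
\begin{proof}
The vector $v'-v_*$ is obtained from $v-v_*$ by a rotation of angle $\theta/2$ and a dilation of ratio $c$. The uniform measure on pairs of unit vectors making a given angle is symmetric. Polar coordinates about $v_*$ therefore give \eqref{reg}. For \eqref{sing} use polar coordinates about $v$, where the ratio is $a$. The last claim follows by Cauchy--Schwarz.
\end{proof}

From \eqref{weak} and \eqref{reg} we get, with $v^\sharp=v+\frac ac|v-v_*|\omega$,
\begin{equation}\label{strong}
Q_\eta(G,u)(v)=\iint b_\eta|v-v_*|^\gamma G_*\big(c^{-\beta}u(v^\sharp)-u(v)\big)d\sigma dv_* .
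\end{equation}
In particular,
\begin{equation}\label{touch}
G\ge0,\quad u\le g,\quad u(v)=g(v)\quad\Longrightarrow\quad Q_\eta(G,u)(v)\le Q_\eta(G,g)(v).
\end{equation}
From \eqref{sing} we get Carleman's representation $\int G_*\Psi(v,v')d\Sigma_\eta=\iint J_{G,\eta}\Psi\,dvdv'$. Thus
\begin{equation}\label{carl}
Q_\eta^+(G,u)(v')=\int J_{G,\eta}(v,v')u(v)\,dv,\qquad
J_{G,\eta}=|v-v'|^\gamma\int b_\eta a^{-\beta}G(v'+w)\,d\sigma,
\end{equation}
where $w=\frac ca|v-v'|\omega\perp v-v'$, and $v'+w$ is the velocity $v_*$. If $G\ge0$, taking $w$ as the variable and using $a\sim|v-v'|/|w|$ gives, as in \cite{Sil},
\begin{equation}\label{kernel}
J_{G,\eta}\sim|v-v'|^{-3-2s}\int_{\substack{w\perp v-v'\\ 1\le|w|/|v-v'|\le\cot(\eta/2)}}G(v'+w)|w|^{\gamma+2s+1}dw .
\end{equation}
For $\delta\ge0$ define
\[
D_{\delta,\eta}(u)=\int(\mu_*-\delta)_+|u'-u|^2d\Sigma_\eta,\qquad D_\delta=D_{\delta,0}.
\]
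Let $R\ge1$ and $\delta\le\delta(R):=\frac12\inf_{B_{4R}}\mu$. Keeping only $2R\le|w|\le3R$ in \eqref{kernel}, we obtain
\begin{equation}\label{Hs}
\iint_{B_R\times B_R}1_{|v-v'|>3R\eta}\frac{|u'-u|^2}{|v-v'|^{3+2s}}\,dvdv'\le C_RD_{\delta,\eta}(u).
\end{equation}

\begin{lem}\label{conv}
For $q>3$ we have $\nu[\jb\cdot^{-q}]\lesssim\jb v^\gamma$. Moreover $\nu[\mu]=(1+o(1))\jb v^\gamma$. Suppose that $|E(v,v_*,\theta)|\lesssim a^2\jb{v_*}^n$ for some $n$, and that $E\to E_\infty(\theta)$ as $|v|\to\infty$ for each $(v_*,\theta)$. Then
\[
\iint b_\eta|v-v_*|^\gamma\mu_*E\,d\sigma dv_*=\Big(\int b_\eta E_\infty d\sigma+o(1)\Big)\jb v^\gamma .
\]
\end{lem}
\begin{proof}
All these integrals are bounded, since $-3<\gamma\le0$. Let $|v|\ge1$. The region $|v_*|\ge|v|/2$ contributes $O(|v|^{\gamma+3-q})$ to $\nu[\jb\cdot^{-q}]$, as one sees by treating $|v-v_*|\le|v|/2$ separately. On $|v_*|\le|v|/2$ the ratio $|v-v_*|^\gamma/\jb v^\gamma$ is bounded and tends pointwise to $1$. Conclude by dominated convergence.
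\end{proof}

\begin{lem}\label{taylor}
For $\varphi\in C^2$, $\tilde v\in\{v',v^\sharp\}$ and $l\in\{0,\beta\}$,
\begin{equation}\label{Tay}
\Big|\fint c^{-l}\varphi(\tilde v)-\varphi(v)\Big|\lesssim a^2\jb{v_*}^2\sum_{i=0}^2\jb v^i\sup_{|y-v|\le2a|v-v_*|}|\nabla^i\varphi(y)| .
\end{equation}
Consequently, for $0\le\eta\le1$,
\begin{gather}
|Q_\eta(G,1)|\lesssim\|G\|_\psi,\qquad |Q_\eta(G,\varphi)|\lesssim\jb v^2\|G\|_\psi\|\varphi\|_{C^2},\label{crude}\\
\|Q_\eta(G,u)\|_{H^{-4}}+\|Q_\eta(u,G)\|_{H^{-4}}\lesssim\|G\|_\psi\|u\|_4 .\label{neg}
\end{gather}
The operator $Q-Q_\eta$ obeys the same bounds with an additional factor $\eta^{2-2s}$.
\end{lem}
\begin{proof}
We have $|\tilde v-v|\le2a|v-v_*|$, $|\fint(\tilde v-v)|\le a^2|v-v_*|$, $c^{-l}-1\lesssim a^2$ and $|v-v_*|\le\jb v\jb{v_*}$. So \eqref{Tay} is Taylor's formula. Insert it in \eqref{strong} and \eqref{weak}, and use Lemma \ref{conv}, the embedding $H^4(\R^3)\subset C^2$, and $\int\jb v^2|u|\lesssim\|u\|_4$. Finally, $\int(b-b_\eta)a^2d\sigma\lesssim\eta^{2-2s}$.
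\end{proof}

Finally we quote the averaging lemma of DiPerna and Lions, with four velocity derivatives on the right side. The periodic version follows from the one on $\R^3_x$ by a cutoff in $x$.

\begin{lem}[\cite{DL}]\label{avg}
Let $\chi\in C_c^\infty(B_R)$, $U\in L^2(\R\times\T^3\times B_R)$ and $S\in L^2(\R\times\T^3;H^{-4}_v)$. If $\Tr U=S$ in $\R\times\T^3\times B_R$, then
\[
\Big\|\int U\chi\,dv\Big\|_{H^{1/10}(\R\times\T^3)}\le C_\chi\big(\|U\|_{L^2}+\|S\|_{L^2H^{-4}}\big).
\]
\end{lem}
By Sobolev's embedding the same bound holds in $L^p(\R\times\T^3)$, where from now on $p=40/19$. By Galilean invariance, the constant in this $L^p$ bound does not change when $\chi$ and $B_R$ are translated.

\section{Estimates on the collision operator}\label{s3}
In this section $0<\eta\le1$ and all functions depend on $v$ only. Fix $\zeta\in C_c^\infty(B_{1/100})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/200}$. To evaluate $Q_\eta(G,\varphi)$ at $v$, we split
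\[
\varphi=\varphi^\inn+\varphi^\out,\qquad \varphi^\inn(y)=\varphi(y)\zeta(y/|v|)1_{|v|\ge10},
\]
and call the resulting terms $Q^\inn(G,\varphi)(v)$ and $Q^\out(G,\varphi)(v)$. By \eqref{strong} and \eqref{Tay}, for every $q$,
\begin{equation}\label{out}
|Q^\out(G,\psi)|\lesssim\psi\,\nu[\jb\cdot^2|G|],\qquad |Q^\out(G,\mu)|\le C_q\jb v^{-q}\nu[\jb\cdot^2|G|].
\end{equation}
Since $\varphi^\inn(v)=0$, the part $Q^\inn$ is a pure gain term. In the notation of \eqref{carl}, it involves only collisions with $|v'|\ge10$ and $|v|\le|v'|/100$. For these, \eqref{geom} gives $a|v_*|\ge|v'|-2|v|\ge0.98|v'|$. We record that
\begin{equation}\label{num}
\jb{v'}\le1.03\,a|v_*|,\qquad\text{and}\qquad (1.03\,a)^qa^{-3}\le a^2/4\quad\text{for }q\ge10 .
\end{equation}
The second inequality holds because $a\le2^{-1/2}$ and $1.03^{10}\,2^{-5/2}<1/4$. Hence \eqref{carl} yields
\begin{equation}\label{in}
|Q^\inn(G,\varphi)(v)|\le\frac m4\,\psi(v)\,\nu[|\varphi|](v)\sup_{|y|\ge|v|}\frac{|G(y)|}{\psi(y)} .
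\end{equation}

\begin{lem}\label{barrier}
There are $\delta_0\in(0,\delta(1)]$ and $R_0$ such that, if $\|f\|_\psi\le\delta_0$ and $\|u\|_\psi\le1$, then
\[
Q_\eta(\mu+f,\psi)+|Q_\eta(u,\mu)|\le0\qquad\text{for }|v|\ge R_0 .
\]
\end{lem}
\begin{proof}
Since $|v^\sharp-v_*|=|v-v_*|/c$, we have $|v^\sharp|/|v|\to1/c$ as $|v|\to\infty$, uniformly in $\omega$. Hence
\[
E:=\fint c^{-\beta}\frac{\psi^\out(v^\sharp)}{\psi(v)}-1\longrightarrow c^{k_0-\beta}-1\le-a^2 .
\]
Also $|E|\lesssim a^2\jb{v_*}^2$ by \eqref{Tay}. Lemma \ref{conv} gives $Q^\out(\mu,\psi)\le(-m+o(1))\jb v^\gamma\psi$. By \eqref{out} and \eqref{in},
\[
|Q^\inn(\mu,\psi)|+|Q_\eta(f,\psi)|\le(C\delta_0+o(1))\jb v^\gamma\psi,\qquad |Q_\eta(u,\mu)|\le\big(\tfrac m4+o(1)\big)\jb v^\gamma\psi .
\]
Add these bounds, and take $\delta_0$ small and $R_0$ large.
\end{proof}

For the $L^2$ estimates, set
\[
\Lambda_G\varphi(v)=\iint b_\eta|v-v_*|^\gamma G_*(c^{-\beta}\varphi'-\varphi)\,d\sigma dv_* .
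\]
By \eqref{reg} we have $\int G_*c^\beta|u'|^2\varphi'd\Sigma_\eta=\int G_*|u|^2\varphi\,d\Sigma_\eta$. Completing a square in \eqref{weak} therefore gives
\begin{equation}\label{square}
2\re\int Q_\eta(G,u)\bar u\varphi\,dv=\int|u|^2\Lambda_G\varphi\,dv-\int G_*c^\beta|u'-c^{-\beta}u|^2\varphi'\,d\Sigma_\eta .
\end{equation}

\begin{lem}\label{linear}
Let $j\ge10$ and $\varphi=\jb v^{2j}$. Then $\|Q_\eta(u,\mu)\|_j\lesssim\|u\|_j$, and for some $R=R(j)$,
\[
\int|u|^2\Lambda_\mu\varphi\,dv+2|(Q_\eta(u,\mu),u)_j|\le-c_0\|u\|^2_{j+\gamma/2}+C\|u\|^2_{L^2(B_R)} .
\]
\end{lem}
\begin{proof}
Now $|v'|/|v|\to c$. So $E:=\fint c^{-\beta}\varphi'/\varphi-1$ tends to $c^{2j-\beta}-1\le-a^2$, and by \eqref{Tay}
\begin{equation}\label{Ebound}
|E|\lesssim a^2\jb{v_*}^{2j+2}.
\end{equation}
Lemma \ref{conv} gives $\Lambda_\mu\varphi\le(-m+o(1))\jb v^\gamma\varphi$. By \eqref{num} and \eqref{CS},
\[
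|(Q^\inn(u,\mu),g)_j|\le\int(1.03\,a)^j\mu\,|u_*|\jb{v_*}^j|g'|\jb{v'}^jd\Sigma_\eta
\le\frac m4\Big(\int|u|^2\varphi\,\nu[\mu]\Big)^{\frac12}\Big(\int|g|^2\varphi\,\nu[\mu]\Big)^{\frac12}.
\]
Since $|\cdot|^\gamma\in L^1+L^\infty$, Young's inequality and \eqref{out} give $\|Q^\out(u,\mu)\|_{2j}\lesssim\|u\|_4$. The first claim follows. As $4<j+\gamma/2$, the left side of the second is at most $\int(-\frac m2+o(1))\jb v^\gamma\varphi|u|^2dv$.
\end{proof}

\begin{thm}\label{energy}
For $j\ge10$ there are $c_0,C,R$ such that the following holds for all small $\delta\ge0$. Let $\mu+f\ge0$, $\|f\|_\psi\le\delta$ and $u\in L^2_j$, and suppose that either $u=f$ or $f=0$. Then
\[
2\re\big(Q_\eta(\mu+f,u)+Q_\eta(u,\mu),u\big)_j+c_0\big(\|u\|^2_{j+\gamma/2}+D_{\delta,\eta}(u)\big)\le C\|u\|^2_{L^2(B_R)} .
\]
\end{thm}
\begin{proof}
Let $\varphi=\jb v^{2j}$, and write $\mu+f=G+f_+$ with $G=\min(\mu,\mu+f)\ge(\mu-\delta)_+$.

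We apply \eqref{square} to $G$. Since $0\le\mu-G\le(\delta\mu)^{1/2}$, estimate \eqref{Ebound} gives $|\Lambda_G\varphi-\Lambda_\mu\varphi|\lesssim\delta^{1/2}\jb v^\gamma\varphi$. Since
\[
c^\beta|u'-c^{-\beta}u|^2\varphi'\ge\tfrac16|u'-u|^2-Ca^2|u|^2,
\]
the last integral in \eqref{square} is at least $\frac16D_{\delta,\eta}(u)-C\|u\|_0^2$. Lemma \ref{linear}, with a larger $R$, now proves the theorem with $G$ in place of $\mu+f$.

It remains to show that $(Q_\eta(f_+,f),f)_j\le C\delta\|f\|^2_{j+\gamma/2}$. The set $I=\{a|v_*|\le\jb v\}$ does not depend on $\omega$. On $I$ we use $2ff'\le c^{-\beta}f^2+c^\beta f'^2$. As in \eqref{square},
\[
2(Q_\eta(f_+,f),f)_j\le\int(f_+)_*f^2\,(1_Ic^{-\beta}\varphi'-\varphi)\,d\Sigma_\eta+2\int_{I^c}|f_*||f||f'|\varphi'\,d\Sigma_\eta .
\]
In the first integral the bracket is negative off $I$. On $I$ we have $a|v-v_*|\le2\jb v$, so by \eqref{Tay} its mean is $O(a^2\jb{v_*}^2\varphi)$. This integral is thus at most $C\delta\|f\|^2_{j+\gamma/2}$. Off $I$ we have $\jb{v'}\le3a|v_*|$. By \eqref{CS}, the second integral is at most
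\[
C\delta\int a^j\psi\,|f_*|\jb{v_*}^j|f'|\jb{v'}^jd\Sigma_\eta\lesssim\delta\|f\|^2_{j+\gamma/2}.\qedhere
\]
\end{proof}

\section{Estimate for the level sets}\label{s4}
By a \emph{cutoff solution} on $[0,T]$ we mean a function $f_\eta$, Lipschitz along almost every characteristic, such that
\[
F_\eta=\mu+f_\eta\ge0,\qquad \|f_\eta(t)\|_\psi\le\delta_0,\qquad \Tr f_\eta=Q_\eta(F_\eta,F_\eta),\qquad 0<\eta\le1 .
\]
Below, $|\cdot|$ also denotes Lebesgue measure on $[0,T]\times\T^3\times\R^3$.

\begin{thm}\label{level}
Given $T\in(0,1]$ and $C_1>0$, there is $N\ge1$ with the following property. Let $0<h\le h_0:=2^{-38}$, and let $\varphi=\varphi(v)\ge0$ satisfy $\|\varphi\|_{C^2}\le C_1$. Let $f_\eta$ be a sequence of cutoff solutions with $\eta\to0$. If
\[
\big|\{|f_\eta|>\varphi+h\}\big|\le h^N\quad\text{for all }\eta,\qquad\text{then}\qquad \big|\{|f_\eta|>\varphi+2h+1-t/T\}\big|\to0 .
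\]
\end{thm}
\begin{proof}
We drop the index from $f_\eta$ and $F_\eta$. Fix a sign, and for $K\ge0$ put
\[
g=\pm f-\varphi-h-(1-t/T),\qquad u_K=(g-K)_+,\qquad A_K=\{g>K\}.
\]
Then $0\le u_K\le1$, $u_K(0)=0$, and $|v|\le1/h$ on $A_K$. Let $\Omega=B_{2+1/h}$, $0\le K\le h$ and $0<\lambda\le h$. By \eqref{crude},
\begin{equation}\label{geq}
\Tr g\le Q_\eta(F,g-K)+S_0\quad\text{for }v\in\Omega,\qquad S_0=Ch^{-2}.
\end{equation}
We write $X\preceq Y$ if $X\le\lambda^{-C}Y$, with $C$ depending only on the kernel, $k_0$, $T$ and $C_1$. This notation absorbs constants and powers of $1/h$.

\smallskip\noindent{\it Step 1: the average $\rho=\int u_K\,dv$ satisfies $\|\rho\|_{L^p_{t,x}}\preceq|A_K|^{1/2}$.}
By \eqref{touch}, $Q_\eta(F,g-K)\le Q_\eta(F,u_K)$ on $A_K$, while $Q_\eta(F,u_K)\ge0$ off $A_K$. Hence $u_K$ is a subsolution of
\[
\Tr U=1_\Omega Q_\eta(F,U)+S_01_{A_K},\qquad U(0)=0 .
\]
Since $Q_\eta(F,\cdot)$ is bounded on $L^\infty$, this linear problem has a bounded solution $U$, which vanishes for $v\notin\Omega$. By \eqref{touch}, $W=(u_K-U)_+$ satisfies $\Tr W\lesssim_\eta\|W(t)\|_{L^\infty}$. So $u_K\le U$.

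Identity \eqref{square} with weight $1$ gives $(Q_\eta(F,U),U)_0\le C\|U\|_0^2$. By Gr\"onwall's lemma, $\|U\|_{L^2}\preceq|A_K|^{1/2}$, and the same holds for $\|U(T)\|_0$. By \eqref{neg}, $\|Q_\eta(F,U)\|_{L^2H^{-4}}\preceq|A_K|^{1/2}$. Extend $U$ by $0$ for $t<0$ and by $\Tr U=-U$ for $t>T$. Take $0\le\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and cover $B_{1/h}$ by $O(h^{-3})$ unit balls centred in it. Applying Lemma \ref{avg} to the corresponding translates of $\chi$ proves the claim.

\smallskip\noindent{\it Step 2: a recursion.}
Let $\eta\le r\le1$, and write $Q_\eta=Q_r+Q^<$, where $Q^<$ contains the angles $\eta<\theta\le r$. On $A_{K+\lambda}$, the statements \eqref{touch} and \eqref{crude}, which hold equally for $Q^<$, give
\[
Q^<(F,g-K)\le Q^<(F,u_{K+\lambda})+C .
\]
Since $F\ge\mu/2$ on $B_1$, we have $\nu[F]\gtrsim\jb v^\gamma\gtrsim h^3$ on $A_{K+\lambda}$, and there
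\[
Q_r^-(F,g-K)\ge c_0r^{-2s}h^3\lambda .
\]
Since $F$ is bounded and $0\le u_K\le1$, formula \eqref{carl} gives
\[
Q_r^+(F,g-K)\le Q_r^+(F,u_K)\lesssim r^{-5}\nu[u_K]\lesssim r^{-5}\rho^{\beta/3}.
\]
For the last inequality, split the convolution at distance $\rho^{1/3}$.

Take for $r$ a fixed power of $\lambda$, so high that $c_0r^{-2s}h^3\lambda\ge S_0+C+1$. Then \eqref{geq} becomes
\[
\Tr g\le Q^<(F,u_{K+\lambda})+\lambda^{-C}\rho^{\beta/3}-1\qquad\text{on }A_{K+\lambda}.
\]
We have $X-1\le X^{3p/\beta}$ for $X\ge0$, and $Q^<(F,u_{K+\lambda})\ge0$ off $A_{K+\lambda}$. Hence, almost everywhere,
\[
\Tr u_{K+\lambda}\le Q^<(F,u_{K+\lambda})+\lambda^{-C}\rho^p1_\Omega .
\]
The collision term has integral zero in $v$. By Step 1, $\sup_t\|u_{K+\lambda}(t)\|_{L^1}\preceq|A_K|^{p/2}$. Chebyshev's inequality now gives a constant $C_2\ge1$ such that
\begin{equation}\label{rec}
|A_{K+2\lambda}|\le\lambda^{-C_2}|A_K|^{20/19}\qquad\text{whenever }\eta\le\lambda^{C_2}.
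\end{equation}

\noindent{\it Step 3: conclusion.}
Put $N=76C_2$, $\lambda_n=2^{-n-2}h$ and $K_n=h-4\lambda_n$, so that $K_0=0$ and $K_{n+1}=K_n+2\lambda_n$. We claim that, for each $n$, $|A_{K_n}|\le\lambda_n^{38C_2}$ once $\eta$ is small. For $n=0$ this follows from the hypothesis. If it holds for $n$, then \eqref{rec} gives $|A_{K_{n+1}}|\le\lambda_n^{39C_2}\le\lambda_{n+1}^{38C_2}$, because $\lambda_n\le2^{-38}$. As $A_h\subset A_{K_n}$ for every $n$, we conclude that $|A_h|\to0$.
\end{proof}

\section{Nonlinear local theory}\label{s5}
Put $\kappa=\frac12\jb{R_0}^{-k_0}$. By \eqref{crude}, there is $C_0\ge1$ such that
\[
|Q_\eta(\mu+f,1)|+|Q_\eta(u,\mu)|\le C_0\quad\text{on }\{\psi\ge\kappa\},\qquad\text{if }\|f\|_\psi,\|u\|_\psi\le1 .
\]
We fix the time step and the barrier by
\[
T=\kappa/C_0,\qquad \Phi(t,v)=\min\{\psi(v),\,\kappa+C_0t\}.
\]
Then $\kappa\psi\le\Phi\le\psi$. If $\mu+f\ge0$, $\|f\|_\psi\le\delta_0$ and $\|u\|_\psi\le1$, we have
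\begin{equation}\label{super}
Q_\eta(\mu+f,\Phi)+|Q_\eta(u,\mu)|\le\partial_t\Phi\qquad\text{a.e. on }[0,T]\times\R^3 .
\end{equation}
Indeed, where $\psi<\kappa+C_0t$ we have $|v|>R_0$, and we use \eqref{touch} and Lemma \ref{barrier}. Where $\psi>\kappa+C_0t$, we use \eqref{touch} with the constant $\kappa+C_0t\le1$, and the choice of $C_0$.

\begin{lem}\label{cutoff}
Let $k\ge14$, $f_0\in L^2_k$, $\mu+f_0\ge0$ and $\|f_0/\Phi(0)\|_{L^\infty}<\delta_0$. For $0<\eta\le1$ there is a cutoff solution on $[0,T]$ with datum $(1-\eta)f_0$. It is bounded in $L^2_k$, conserves mass, momentum and energy, and satisfies
\[
|f_\eta(t)|\le\|f_0/\Phi(0)\|_{L^\infty}\Phi(t),\qquad H(f_\eta(t))\le H(f_0).
\]
\end{lem}
\begin{proof}
We have
\[
\|Q^\pm_\eta(G,u)\|_\psi\lesssim_\eta\|G\|_\psi\|u\|_\psi,\qquad \|Q^\pm_\eta(G,u)\|_k\lesssim_\eta\|G\|_\psi\|u\|_k+\|G\|_k\|u\|_\psi .
\]
For $Q^-_\eta$ this is clear. For $Q_\eta^+$, the first bound follows from \eqref{in} and $\sup\psi^\out\lesssim\psi(v)$. The second follows from \eqref{CS} and $\jb{v'}^k\lesssim\jb v^k+\jb{v_*}^k$.

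Picard iteration along characteristics thus solves $\Tr F=Q_\eta^+(|F|,|F|)-Q_\eta^-(F,F)$ in the norm $\|\cdot\|_\psi+\|\cdot\|_k$, for as long as $\|F\|_\psi$ stays bounded. Since $F(0)\ge\eta\mu$, we have $F\gtrsim_\eta\mu$ on compact time intervals, and the absolute values may be removed. Also $|\log F|\lesssim_\eta\jb v^2$. So the integrals in the usual proofs of the conservation laws and of the $H$ theorem converge absolutely. By convexity, $H((1-\eta)f_0)\le H(f_0)$.

The function $M(t)=\|f(t)/\Phi(t)\|_{L^\infty}$ is continuous. Suppose that $M\le\delta_0$ up to some time. At points where $\pm f>M(0)\Phi$, inequality \eqref{super} with $u=f/M$ gives
\begin{align*}
\Tr(\pm f-M(0)\Phi)&\le MQ_\eta^+(F,\Phi)-M(0)Q_\eta^-(F,\Phi)+|Q_\eta(f,\mu)|-M(0)\partial_t\Phi\\
&\le(M-M(0))\big(\partial_t\Phi+Q^-_\eta(F,\Phi)\big)\lesssim_\eta(M-M(0))_+\Phi .
\end{align*}
Integrate along characteristics and use that $\Phi$ is nondecreasing in $t$. This gives
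\[
(M(t)-M(0))_+\lesssim_\eta\int_0^t(M-M(0))_+\,d\tau .
\]
Hence $M\le M(0)<\delta_0$, and the solution extends to $[0,T]$ with this bound.
\end{proof}

Let $N$ be given by Theorem \ref{level} for our $T$ and for $C_1=\sup_{\ell\ge1}\|\psi\zeta(\cdot/\ell)\|_{C^2}$. Set
\[
k_*=\frac{(N+2)k_0}2,\qquad \alpha=\frac2{N+2},
\]
and fix $k>k_*$.

\begin{thm}\label{step}
There are $c_0,C,R$ such that for every small $\delta>0$ there is $H_\delta>0$ with the following property. For each $f_0$ in
\[
\mathcal S_\delta=\big\{f\in L^2_k:\ \mu+f\ge0,\ Pf=0,\ |f|\le\delta\Phi(0),\ H(f)\le H_\delta\big\},
\]
equation \eqref{BE} has a solution $F=\mu+f\ge0$ on $[0,T]$ with $Pf(t)=0$ and $f(T)\in\mathcal S_\delta$. It satisfies
\begin{equation}\label{sup}
\|f(t)\|_\psi\le\min\{\delta,\kappa^{-1}\|f_0\|_\psi\},\qquad \|f(T)\|_\psi\le C\|f_0\|_{k_*}^\alpha ,
\end{equation}
and, for $j\in\{14,k\}$ and $0\le t\le T$,
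\begin{equation}\label{EI}
\|f(t)\|_j^2+c_0t\|f(t)\|^2_{j+\gamma/2}+c_0\int_0^t\big(\|f\|^2_{j+\gamma/2}+D_\delta(f)\big)d\tau\le\|f_0\|_j^2+C\int_0^t\|f\|^2_{L^2(\T^3\times B_R)}d\tau .
\end{equation}
\end{thm}
\begin{proof}
Let $f_\eta$ be given by Lemma \ref{cutoff}. We take $\delta$ so small that Theorem \ref{energy} applies to the five weights $14$, $k$, $14+\gamma/2$, $k+\gamma/2$ and $k_*$, with a common $R$. We also require $\delta\le\delta(R+1)$. For each of these weights Gr\"onwall's lemma gives
\begin{equation}\label{gron}
\|f_\eta(t)\|_j\lesssim\|f_\eta(\tau)\|_j,\qquad 0\le\tau\le t\le T .
\end{equation}
Integrating Theorem \ref{energy} gives \eqref{EI} for $f_\eta$, with $D_{\delta,\eta}$ in place of $D_\delta$. The second term on the left comes from half of the third, by \eqref{gron} with the weight $j+\gamma/2$.

\smallskip\noindent{\it Step 1: the limit.}
By \eqref{neg}, $\Tr f_\eta$ is bounded in $L^\infty_{t,x}H^{-4}_v$. So along a sequence $\eta\to0$ we have $f_\eta(t)\rightharpoonup f(t)$ in $L^2$ for every $t$, and $f$ is weakly continuous. By Lemma \ref{avg}, applied after a cutoff in time, velocity averages converge strongly in $L^2_{t,x}$. Testing against tensor products, we deduce that the bounded functions $F_\eta(F_\eta)_*/(\psi\psi_*)$ converge weakly-$*$ to $FF_*/(\psi\psi_*)$ in $L^\infty_{t,x,v,v_*}$.

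By \eqref{Tay}, the weak form of $Q(F_\eta,F_\eta)$ pairs $F_\eta(F_\eta)_*$ with a fixed function of size $O(|v-v_*|^\gamma\jb v^2\jb{v_*}^2)$. That function is integrable against $\psi\psi_*$. Also $(Q-Q_\eta)(F_\eta,F_\eta)\to0$ by Lemma \ref{taylor}. Thus $F$ solves \eqref{BE}. Nonnegativity, $Pf=0$ and the first bound in \eqref{sup} pass to the limit. So does $H(f(t))\le H(f_0)$, by convexity.

\smallskip\noindent{\it Step 2: the energy inequality.}
Let $\chi_r$ be a mollifier in $v$ at scale $r<1$. We use \eqref{Hs} on $B_{R+1}$, and $|f_\eta|\le1$ for the pairs with $|v-v'|\le3(R+1)\eta$. This gives
\[
\limsup_{\eta\to0}\|f_\eta-f_\eta*\chi_r\|^2_{L^2([0,T]\times\T^3\times B_R)}=O(r^{2s}).
\]
The averages $f_\eta*\chi_r$ converge strongly. Hence so does $f_\eta$ in this norm, and the right side of \eqref{EI} converges. The left side is weakly lower semicontinuous. For the term $D_{\delta,\eta}$, bound it below by $D_{\delta,\eta'}$ with $\eta'$ fixed, and let $\eta'\to0$ afterwards. This proves \eqref{EI}.

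\smallskip\noindent{\it Step 3: the bounds at time $T$.}
Whenever $(\varphi,h)$ satisfies the hypothesis of Theorem \ref{level}, the limit obeys $|f|\le\varphi+2h+1-t/T$. By weak continuity,
\begin{equation}\label{end}
|f(T)|\le\varphi+2h .
\end{equation}
First take $\varphi=0$ and $h=\min\{h_0,\delta\kappa/2\}$. Since $F_\eta$ is bounded, $\|f_\eta(t)\|_0^2\lesssim H(f_\eta(t))\le H_\delta$. Hence $|\{|f_\eta|>h\}|\le Ch^{-2}H_\delta\le h^N$ if $H_\delta$ is small. So $|f(T)|\le\delta\min\{\psi,\kappa\}=\delta\Phi(0)$, and $f(T)\in\mathcal S_\delta$.

Next let $0<\vartheta\le h_0$, $\ell\in\{1,2,\dots\}$ and $h=\vartheta\ell^{-k_0}$. Take $\varphi=0$ if $\ell=1$, and $\varphi=\psi\zeta(\cdot/\ell)$ otherwise. Where $|f_\eta|>\varphi+h$ we have $\jb v\ge\ell/200$. By \eqref{gron} and the choice of $k_*$,
\[
|\{|f_\eta|>\varphi+h\}|\lesssim h^{-2}\ell^{-2k_*}\|f_0\|_{k_*}^2=h^N\vartheta^{-N-2}\|f_0\|^2_{k_*}.
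\]
Choose $\vartheta=C\|f_0\|_{k_*}^\alpha$ with $C$ large. If $\vartheta=0$ or $\vartheta>h_0$, the second bound in \eqref{sup} follows from the first. Otherwise \eqref{end} gives $|f(T)|\le2\vartheta$ everywhere, and $|f(T)|\le2\vartheta\ell^{-k_0}$ for $|v|\ge\ell$. Therefore $\|f(T)\|_\psi\lesssim\vartheta$.
\end{proof}

\section{Estimates for the linearized operator}\label{s6}
In this section functions are complex valued and depend on $v$ only. We let $\re z\ge0$ and $\xi\in2\pi\Z^3$. Let $A$ be multiplication by $M1_{B_M}$, where $M$ exceeds the constants $C$ and $R$ of Lemma \ref{linear} for $j=10$ and of Theorem \ref{energy} for $j=14$.

\begin{lem}\label{unique}
If $u\in L^2_{12}\cap H^s_{\rm loc}$ and $(z+i\xi\cdot v+A-L)u=0$, then $u=0$.
\end{lem}
\begin{proof}
We only have to justify Lemma \ref{linear} at $\eta=0$ for this $u$. By that lemma and Lemma \ref{taylor}, $Q_\eta(u,\mu)\rightharpoonup Q(u,\mu)$ in $L^2_{10}$. The equation then shows that $Q(\mu,u)\in L^2_{10}$.

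Let $\chi\in H^s$ vanish outside $B_n$, $n\ge1$, and consider
\[
\int Q_\eta(\mu,u)\chi\,dv=\iint J_{\mu,\eta}\,u\,(\chi'-\chi)\,dvdv' .
\]
Since $\mu\mu_*=\mu'\mu'_*$, the kernel $\mu(v)J_{\mu,\eta}(v,v')$ is symmetric. So the part over $B_{2n}\times B_{2n}$ equals
\[
-\frac12\iint_{B_{2n}\times B_{2n}}\mu J_{\mu,\eta}\Big(\frac{u'}{\mu'}-\frac u\mu\Big)(\chi'-\chi)\,dvdv' .
\]
Here $J_{\mu,\eta}\le J_{\mu,0}\le C_n|v-v'|^{-3-2s}$, by \eqref{kernel} and $\gamma+2s+1>-2$. In the remaining part one of the two velocities lies in $B_n$, and $|v-v'|\ge1$. If $v'\in B_n$, then $J_{\mu,0}\le C_n$ by \eqref{kernel}. If $v\in B_n$, then
\[
\int J_{\mu,0}|v-v'|^2dv'=m_0\int\mu_*|v-v_*|^{\gamma+2}dv_*\le C_n .
\]
Thus $|\int Q_\eta(\mu,u)\chi|\le C_{n,u}\|\chi\|_{H^s}$ uniformly in $\eta$. By density of smooth functions, $\int Q_\eta(\mu,u)\chi\to\int Q(\mu,u)\chi$ for every compactly supported $\chi\in H^s$.

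Take $\chi=\bar u\varphi_n$ with $\varphi_n=\jb v^{20}\zeta(v/n)$. In the limit, \eqref{square} gives
\[
2\re\int Q(\mu,u)\bar u\varphi_n\,dv\le\int|u|^2\Lambda_\mu\varphi_n\,dv,
\]
with $\Lambda_\mu$ taken at $\eta=0$. We have $|\nabla^i\varphi_n|\lesssim\jb v^{20-i}$ uniformly in $n$. So \eqref{Tay} and dominated convergence let us replace $\varphi_n$ by $\jb v^{20}$. Letting $\eta\to0$ in Lemma \ref{linear}, we obtain
\[
2\re(Lu,u)_{10}\le-c_0\|u\|^2_{10+\gamma/2}+(Au,u)_{10}.
\]
But the equation gives $\re(Lu,u)_{10}\ge(Au,u)_{10}\ge0$. Hence $u=0$.
\end{proof}

\begin{lem}\label{eigen}
Let $0\ne g\in L^2_{12}\cap H^s_{\rm loc}$ satisfy $(z+i\xi\cdot v-L)g=0$. Then $z=0$, $\xi=0$ and $g/\mu\in\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$.
\end{lem}
\begin{proof}
Let $\mathcal H=L^2(\mu^{-1}dv)$ and $[\phi]=\phi'+\phi'_*-\phi-\phi_*$. For $\eta>0$ the usual symmetrization shows that $L_\eta$ is symmetric on $\mathcal H$, with
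\[
-(L_\eta u,u)_{\mathcal H}=\frac14\int\mu\mu_*\big|[u/\mu]\big|^2d\Sigma_\eta\lesssim_\eta\|u\|_{\mathcal H}^2 .
\]
So $\eta+z+i\xi\cdot v+A-L_\eta$ is the sum of a skew-adjoint operator and a bounded operator $\ge\eta$. Hence there is $g_\eta\in\mathcal H$ with
\begin{equation}\label{geta}
(\eta+z+i\xi\cdot v+A-L_\eta)g_\eta=Ag .
\end{equation}
By Theorem \ref{energy} with $f=0$ and $\delta=0$,
\[
\|g_\eta\|^2_{12}+D_{0,\eta}(g_\eta)\lesssim|(Ag,g_\eta)_{14}|\lesssim\|g\|_0\|g_\eta\|_0 .
\]
Along a sequence $\eta\to0$ we thus have $g_\eta\rightharpoonup\tilde g$ in $L^2_{12}$, and $\tilde g\in H^s_{\rm loc}$ by \eqref{Hs}. By Lemma \ref{taylor}, $(z+i\xi\cdot v+A-L)\tilde g=Ag$. The function $g$ solves the same equation, so $\tilde g=g$ by Lemma \ref{unique}.

Now pair \eqref{geta} with $g_\eta$ in $\mathcal H$. Since $A\ge0$ has compact support,
\[
\frac14\int\mu\mu_*\big|[g_\eta/\mu]\big|^2d\Sigma_\eta\le\re(A(g-g_\eta),g_\eta)_{\mathcal H}\le\re(A(g-g_\eta),g)_{\mathcal H}\to0 .
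\]
Restrict the integral to bounded velocities and to angles above a fixed value. Weak lower semicontinuity gives $[g/\mu]=0$ almost everywhere for $\theta\le\pi/2$, and then for all $\theta$ by the symmetry $\sigma\mapsto-\sigma$. So $g/\mu$ is a collision invariant, that is, a combination of $1$, $v$ and $|v|^2$ (see \cite[Chapter 3]{CIP}). It follows that $Lg=0$, and so $(z+i\xi\cdot v)g=0$. This forces $z=0$ and $\xi=0$.
\end{proof}

\begin{thm}\label{resolvent}
Given $R,\varepsilon>0$, the following holds for all small $\delta>0$, uniformly in $z$ and $\xi$. Let $g\in L^2_{12}$, and assume $\int g\,(1,v,|v|^2)\,dv=0$ if $\xi=0$. Then
\[
\|g\|^2_{L^2(B_R)}\le\varepsilon\Big(\|g\|_{12}^2+D_\delta(g)+\delta^{-1}\|(z+i\xi\cdot v-L)g\|^2_{H^{-4}}\Big).
\]
\end{thm}
\begin{proof}
Otherwise there are $\delta_n\to0$ and $z_n,\xi_n,g_n$ with $\|g_n\|_{L^2(B_R)}=1$ for which the bracket stays bounded. By \eqref{Hs} and Rellich's theorem, a subsequence of $g_n$ converges weakly in $L^2_{12}$ and strongly in $L^2(B_R)$. The limit $g$ is nonzero and lies in $H^s_{\rm loc}$. Moreover $(z_n+i\xi_n\cdot v-L)g_n\to0$ in $H^{-4}$, and $Lg_n\rightharpoonup Lg$ in $H^{-4}$ by \eqref{neg}.

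If $(z_n,\xi_n)$ is unbounded, we divide by its length. Along a subsequence this gives $(z+i\xi\cdot v)g=0$ for some nonzero $(z,\xi)\in\mathbb C\times\R^3$, which is impossible. If it is bounded, we pass to the limit and apply Lemma \ref{eigen}. Then $\xi_n=0$ for large $n$, so $g$ is orthogonal to the collision invariants. But $g/\mu$ is one of them. Hence $g=0$, a contradiction.
\end{proof}

\section{Global existence and convergence}\label{s7}
\begin{proof}[Proof of Theorem \ref{main}]
Let $c_0,C,R$ be as in Theorem \ref{step}. A small $\varepsilon$, independent of $\delta$, is chosen in Step 2. Fix $\delta\le\delta_1$ so that Theorems \ref{step} and \ref{resolvent} apply.

\smallskip\noindent{\it Step 1: existence.}
Let $|f_0|\le\epsilon\psi$. The integrand of $H(f_0)$ is $O(\jb v^2\psi)$, and at each $v$ it tends to $0$ with $\epsilon$, uniformly in $x$ and $f_0$. So there is $\epsilon\le\delta\kappa$, independent of $\|f_0\|_k$, for which $f_0\in\mathcal S_\delta$. Apply Theorem \ref{step} successively on the intervals $[nT,(n+1)T]$. This gives a global solution with $F\ge0$, $Pf(t)=0$ and $\|f(t)\|_\psi\le\delta$.

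\smallskip\noindent{\it Step 2: removing the local term.}
Let $j\in\{14,k\}$, and note that $j+\gamma/2\ge12$. Summing \eqref{EI} gives, for all $t\ge0$,
\begin{multline}\label{EG}
\|f(t)\|_j^2+c_0T\sum_{0<lT\le t}\|f(lT)\|^2_{j+\gamma/2}+c_0\int_0^t\big(\|f\|^2_{j+\gamma/2}+D_\delta(f)\big)d\tau\\
\le\|f_0\|_j^2+C\int_0^t\|f\|^2_{L^2(\T^3\times B_R)}d\tau .
\end{multline}
In particular $\|f(t)\|_j\lesssim\|f_0\|_j$ for $t\le1$. For $\lambda>0$ put
\[
X=\int_0^\infty e^{-2\lambda t}\big(\|f\|^2_{j+\gamma/2}+D_\delta(f)\big)dt,\qquad Y=\int_0^\infty e^{-2\lambda t}\|f\|^2_{L^2(\T^3\times B_R)}dt<\infty .
\]
Integrating \eqref{EG} against $2\lambda e^{-2\lambda t}$ gives $c_0X\le\|f_0\|_j^2+CY$.

The function $u=\min\{t,1\}e^{-\lambda t}f$, extended by $0$ to $t<0$, solves
\[
(\Tr+\lambda-L)u=1_{t>0}\,e^{-\lambda t}\big(\min\{t,1\}Q(f,f)+1_{t<1}f\big).
\]
By \eqref{neg}, $\|Q(f,f)\|_{L^2_xH^{-4}_v}\lesssim\delta\|f\|_4$. Take the Fourier transform in $(t,x)$, and apply Theorem \ref{resolvent} to $\hat u(\tau,\xi,\cdot)$ with $z=\lambda+i\tau$. The condition at $\xi=0$ holds because $Pf=0$. By Plancherel's theorem,
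\[
Y\le\int_0^1\|f\|_0^2\,dt+\|u\|^2_{L^2(\R\times\T^3\times B_R)}\le C\varepsilon X+C_\delta\|f_0\|_j^2 ,
\]
where $C$ is independent of $\delta$ and $\lambda$. For small $\varepsilon$, the two inequalities between $X$ and $Y$ give $Y\le C_\delta\|f_0\|_j^2$. Let $\lambda\to0$ and insert the result in \eqref{EG}. From now on constants may depend on $\delta$. The argument can be started at any time $nT$, so
\begin{equation}\label{key}
\sup_{t\ge nT}\|f(t)\|_j^2+\sum_{l>n}\|f(lT)\|^2_{j+\gamma/2}\le C\|f(nT)\|_j^2,\qquad n\ge0,\quad j\in\{14,k\}.
\end{equation}
In particular $F\in L^\infty([0,\infty),L^2_xL^2_k)$.

\smallskip\noindent{\it Step 3: decay in $L^2$.}
Let $\gamma=0$ and $y_n=\|f(nT)\|_k^2$. By \eqref{key}, $l\,y_{n+l}\le C(y_{n+1}+\dots+y_{n+l})\le C^2y_n$. Fixing $l\ge2C^2$, we see that $y_n$ decays exponentially. By \eqref{key}, so does $\|f(t)\|_k$.

Let $\gamma<0$, $y_n=\|f(nT)\|_{14}^2$ and $q=2(k-14)/|\gamma|$. H\"older's inequality gives
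\[
\|f\|_{14}^{2+2/q}\le\|f\|^2_{14+\gamma/2}\|f\|_k^{2/q}.
\]
So \eqref{key} implies $n\,y_{2n}^{1+1/q}\le Cy_n$, with $C$ depending on $\|f_0\|_k$. The numbers $w_l=2^{lq}y_{2^l}$ then satisfy $w_{l+1}^{1+1/q}\le Cw_l$, and are therefore bounded. With \eqref{key} this gives
\[
\|f(t)\|_{14}\le C(1+t)^{-\frac{k-14}{|\gamma|}} .
\]
Interpolating with the bound on $\|f(t)\|_k$, we get $\|f(t)\|_{k_1}\le C(1+t)^{-(k-k_1)/|\gamma|}$ for $14\le k_1<k$.

\smallskip\noindent{\it Step 4: decay in $L^\infty$.}
For $(n+1)T\le t\le(n+2)T$, the two bounds in \eqref{sup} give
\[
\|f(t)\|_\psi\le\kappa^{-1}\|f((n+1)T)\|_\psi\le C\|f(nT)\|_{k_*}^\alpha .
\]
Since $14<k_*<k$, Step 3 shows that this decays exponentially if $\gamma=0$. If $\gamma<0$, it decays like $(1+t)^{-\alpha_1}$ with $\alpha_1=\alpha(k-k_*)/|\gamma|$.
\end{proof}

\end{document}
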